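# Sets of minimal vertex boundary in $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Levcovitz, Margolis and Stark characterized the subsets of $\mathbb Z^2$ that have the smallest vertex boundary for their size. We extend their characterization to $\mathbb Z^d$, for every $d$ and every size. We also prove that taking neighbourhoods is a bijection between the minimal sets of corresponding sizes. Finally, we show that a minimal set of size $n$ differs from a ball in $O(n^{(d-1+2^{1-d})/d})$ points, and that this exponent is sharp.

## 1. Introduction

Fix $d\ge2$. Write $|x|$ for the $\ell_1$-norm on $\mathbb Z^d$, $B(x,t)$ for the closed ball, and $V(t)=V_d(t)=|B(0,t)|$ for real $t$. For finite $A\subset\mathbb Z^d$ put
$$N(A)=\bigcup_{a\in A}B(a,1),\qquad \partial A=N(A)\setminus A,\qquad \operatorname{int}A=\{x:B(x,1)\subset A\}.$$
Let $f(n)=\min\{|N(A)|:|A|=n\}$. A nonempty finite set $A$ is *minimal* if $|N(A)|=f(|A|)$. Exponents on $N$, $\operatorname{int}$ and $f$ denote iteration.

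### Previous results

Wang and Wang [WW] found one minimal set of each size in every dimension, which determines $f$.

In the plane, Vainsencher and Bruckstein [VB] classified the minimal sets that are largest for their boundary. Gupta, Levcovitz, Margolis and Stark [GLMS] characterized all planar minimal sets in terms of cones, enclosing boxes and an invariant called the excess. Barequet and Ben-Shachar [BB] showed that taking neighbourhoods gives bijections between families of minimum-perimeter animals in the square and hexagonal lattices.

For $d\ge3$ I know of no characterization of minimal sets. The stability theorem of Barber, Erde, Keevash and Roberts [BEKR, Theorem 1.1] gives approximate information: a minimal set of size $n$ differs from a ball in $O(n^{1-1/(4d)})$ points.

### Cones, wedges and excess

For $e=\pm e_i$ and $e'=\pm e_j$ with $i\neq j$, define the *cone* and the *wedge*
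$$\Gamma(x,e)=\Big\{y:\langle y-x,e\rangle\ge\sum_{k\ne i}|y_k-x_k|\Big\}=\bigcup_{t\ge0}B(x+te,t),$$
$$W(x,e,e')=\Big\{y:\langle y-x,e+e'\rangle\ge\sum_{k\ne i,j}|y_k-x_k|\Big\}.$$
Call $A$ *closed* if its complement is a union of cones. Equivalently, every $x\notin A$ has a cone $\Gamma(x,e)$ that misses $A$. Let $\operatorname{enc}A$ be the complement of the union of all wedges that miss $A$. For $d=2$, wedges are diagonal half-planes and $\operatorname{enc}A$ is the enclosing box of [GLMS].

Give $x\in\mathbb Z^d$ the *code* $(\varepsilon;b)\in\{0,1\}^d\times\mathbb Z_{\ge0}^d$, where $(\varepsilon_i,b_i)=(1,x_i-1)$ if $x_i>0$ and $(\varepsilon_i,b_i)=(0,-x_i)$ otherwise. Order $\mathbb Z^d$ by increasing norm. Among points of equal norm, put the lexicographically larger word $(\varepsilon_1,\dots,\varepsilon_d,b_1,\dots,b_d)$ first. This is a version of the Wang–Wang order. Let $\nu(\varepsilon;b)\ge1$ be the position of the point with code $(\varepsilon;b)$.

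By Lemma 7 below, for every nonempty finite $A$ there are unique $\varepsilon$, $b_1,\dots,b_{d-1}\ge0$ and $E(A)\in\mathbb Z$ such that
$$|N^t(A)|=\nu(\varepsilon;b_1,\dots,b_{d-1},E(A)+t)\quad\text{for all large }t.\tag{1}$$
We call $E(A)$ the *excess* of $A$. An explicit way to compute it follows the theorems.

### New results

**Theorem 1.** Let $A\subset\mathbb Z^d$ be finite and nonempty, $\widehat A=\operatorname{enc}A$ and $M=|\widehat A\setminus A|$. The following are equivalent.

- (i) $A$ is minimal.
- (ii) $|\partial A|=|\partial\widehat A|$ and $M\le E(\widehat A)$.
- (iii) $\mathbb Z^d\setminus A$ is a union of cones and $M\le E(\widehat A)$.
- (iv) $\mathbb Z^d\setminus A$ is a union of cones and $E(A)\ge0$.

For $d=2$, the equivalence of (i)–(iii) is the main theorem of [GLMS]; see the end of Section 5.

**Theorem 2.** For every $n\ge1$, the map $N$ is a bijection from the minimal sets of size $n$ onto the minimal sets of size $f(n)$, with inverse $\operatorname{int}$. In particular, balls are the only minimal sets of size $V(R)$.

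**Theorem 3.** There are constants $C,c>0$, depending only on $d$, with the following properties. For a minimal set $A$ of size $n$, let $R$ be the least integer with $V(R)\ge n$. Then for some $x$,
$$A\subset B\big(x,R+CR^{2^{1-d}}\big)\qquad\text{and}\qquad|A\triangle B(x,R)|\le Cn^{(d-1+2^{1-d})/d}.$$
There are arbitrarily large minimal sets with $|A\triangle B(x,R)|\ge cn^{(d-1+2^{1-d})/d}$ for all $x$.

Mainini and Schmidt [MS] obtained the same exponent for the *edge* boundary, where the optimal shape is a cube.

### Computing the excess

Both sides of (1) are explicit polynomials in $t$. Take a cube $\Omega=[-L,L]^d\cap\mathbb Z^d\supset A$ with $L\ge1$. Let $k(p)$ be the number of coordinates of $p$ equal to $\pm L$. If $p$ is the point of $\Omega$ nearest to $x$, then $\operatorname{dist}(x,A)=|x-p|+\operatorname{dist}(p,A)$. So for large $t$,
$$|N^t(A)|=P_A(t):=\sum_{p\in\Omega}\binom{t-\operatorname{dist}(p,A)+k(p)}{k(p)}.\tag{2}$$
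On the other side, with $s_j=b_j+\dots+b_d$,
$$\nu(\varepsilon;b)=Q_\varepsilon(s_1)-\sum_{j=1}^{d-1}\left[\binom{s_j+d-j}{d-j}-\binom{s_{j+1}+d-j}{d-j}\right],\tag{3}$$
$$\text{where}\qquad Q_\varepsilon(s)=\sum_{\delta\in\{0,1\}^d}\binom{s+|\varepsilon|-|\delta|+d-\mathbf 1[\delta<_{\rm lex}\varepsilon]}{d}.$$
Indeed, $Q_\varepsilon(s_1)$ is the position of the last code $(\varepsilon;b')$ with $|b'|=s_1$. The $j$th bracket counts those $b'$ that first differ from $b$ in place $j$ and are smaller there.

So in (1), the coefficient of $t^{d-1}$ determines $\varepsilon$ and $b_1+\dots+b_{d-1}+E(A)$. The lower coefficients then determine $b_1,\dots,b_{d-1}$ in turn. For $d=3$, writing $P_A(t)=Q_\varepsilon(t+s)-(Dt+G)$ gives
$$E(A)=(D+1)s-\binom D2-G.$$
For example, the closed set $A=B(e_1,u)\cup B(-e_1,u)\subset\mathbb Z^3$ has $P_A(t)=V(t+u+1)-8(t+u)-4$. Hence $E(A)=u-23$, and $A$ is minimal exactly when $u\ge23$.

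### Results used

The proofs use three known facts, all about the plane.

- **(P1)** Initial segments of $\mathbb Z^2$ are minimal [WW].
- **(P2)** A minimal subset of $\mathbb Z^2$ is closed. It is connected unless it is congruent to $\{e_1,e_2\}$ [GLMS].
- **(P3)** If $A\subset\mathbb Z^2$ is minimal, so is $N(A)$ [GLMS, journal version].

The strategy is modelled on Gotzmann's persistence and regularity theorems [Go] and on Green's proof of them by hyperplane restriction [Gr]. Section 2 uses standard compression [H] and an analogue of the stable monomial ideals of Eliahou and Kervaire [EK]. No theorem from those four sources is needed.

## 2. Stable sets and compression

Identify the point with code $(\varepsilon;b)$ with the partition in which the part $i$ occurs $\varepsilon_i$ times and the part $d+i$ occurs $b_i$ times. Points thus correspond to partitions with parts at most $2d$ in which no part $\le d$ is repeated. Our order $\le$ first compares the numbers of parts. It then compares the increasing lists of parts lexicographically.

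Write $x\trianglelefteq y$ for containment of Young diagrams; this implies $x\le y$. Write $x\cdot j^k$ for $x$ with $k$ parts $j$ added. Write $x^-$ for $x$ with one largest part removed, where $0^-=0$.

The edges of $\mathbb Z^d$ are the pairs $\{y,y\cdot j\}$ in which either $j>d$, or $j\le d$ and the coordinate $y_j$ is $0$. This gives three facts.

- (a) $|x-x^-|\le1$.
- (b) If $|x-y|\le1$, then $x^-\trianglelefteq y$ and $|x^--y^-|\le1$.
- (c) The map $x\mapsto x^-$ is weakly increasing for both $\le$ and $\trianglelefteq$.

For the last assertion in (b), take an edge $\{y,y\cdot j\}$. Then $(y\cdot j)^-$ is either $y$ or $y^-\cdot j$, and in the second case $\{y^-,y^-\cdot j\}$ is an edge.

Let $G_m$ be the set of points with all parts at most $m$, and put $N_m(D)=N(D)\cap G_m$. Thus $G_{2d}=\mathbb Z^d$ and
$$Y:=G_{2d-1}=\mathbb Z^{d-1}\times\{0,1\}.$$
A finite set is *stable* if it is downward closed under $\trianglelefteq$. Initial segments of $G_m$ are stable. By (a) and (b), a stable set $D\subset G_m$ satisfies
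$$N_m(D)=\{x\in G_m:x^-\in D\}.\tag{4}$$
By (c), $N_m$ therefore preserves stable sets and initial segments of $G_m$.

**Lemma 1.** Let $D\subset G_m$ be stable, and let $I$ be an initial segment of $G_m$ with $|I|\le|D|$. Then $|D\cap G_j|\ge|I\cap G_j|$ for all $j\le m$, and $|N_m(D)|\ge|N_m(I)|$. If $m=2d$ and $|N(D)|=|N(I)|$, then $|N^2(D)|=|N^2(I)|$.

*Proof.* Let $y\in G_m$ have largest part $j$, with $j=0$ if $y=0$. The number of $x\in G_m$ with $x^-=y$ is
$$c_j=m-j\quad(1\le j\le d),\qquad c_j=m-j+1\quad(j=0\text{ or }j>d).$$
Put $c_{m+1}=0$. By (4),
$$|N_m(D)|=\sum_{j=0}^m(c_j-c_{j+1})\,|D\cap G_j|,$$
and all coefficients are nonnegative. So the first assertion implies the second.

For $m=2d$ the coefficient vanishes only at $j=d$. Given the first assertion, $|N(D)|=|N(I)|$ then forces $|D\cap G_j|=|I\cap G_j|$ for all $j\ne d$. The number of $x$ with $x^{--}=y$ depends only on the largest part $j$ of $y$, and it is the same for $j=d$ and $j=d+1$. This gives the third assertion.

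We prove the first assertion by induction on $m$, the case $m=0$ being trivial. It suffices to treat $j=m-1$. For $S\subset G_m$ let $S_k=\{z\in G_{m-1}:z\cdot m^k\in S\}$, where $k\le1$ if $m\le d$. Each $D_k$ is stable. Since $z\cdot m^k\trianglelefteq z^-\cdot m^{k+1}$, we have $N_{m-1}(D_{k+1})\subset D_k$.

Suppose $|D_0|<|I_0|$. Let $y^{(0)}$ be the last point of $I_0$, let $y^{(k+1)}=(y^{(k)})^-$, and let $J_k=\{z\in G_{m-1}:z<y^{(k)}\}$. If $z\in J_k$ then $z\cdot m^k<y^{(0)}$, so $J_k\subset I_k$.

We claim that $|D_k|\le|J_k|$ for all $k$. This holds for $k=0$. If $|D_{k+1}|>|J_{k+1}|$, then the lemma for $m-1$ gives
$$|D_k|\ge|N_{m-1}(J_{k+1}\cup\{y^{(k+1)}\})|>|J_k|,$$
because that neighbourhood is an initial segment containing $y^{(k)}$. This proves the claim. Summing over $k$ and using $|J_0|<|I_0|$ gives $|D|<|I|$, a contradiction. ∎

**Compression.** Let $X$ be $\mathbb Z^d$ or $Y$, with neighbourhoods taken in $X$. Choose two coordinates and write $X=\Pi\times Z$, where $\Pi$ is $\mathbb Z^2$ or $\mathbb Z\times\{0,1\}$. On each copy of $\Pi$, our order is the planar order.

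Initial segments of $\Pi$ have smallest possible neighbourhoods. For $\mathbb Z^2$ this is (P1). In the strip, a single point has boundary $3$. A larger set has boundary at least $4$, and initial segments attain this. Let $\varphi(n)$ be the size of the neighbourhood of the initial segment of $\Pi$ of size $n$.

For finite $A\subset X$ and $y\in Z$, let $A_y\subset\Pi$ be the fibre over $y$. The *compression* $C$ of $A$ replaces every fibre by the initial segment of the same size. Since $N(A)_q=\bigcup_{|y-q|\le1}N^{1-|y-q|}(A_y)$, and initial segments are nested,
$$|N(A)_q|\ \ge\ \max_{|y-q|\le1}\varphi^{1-|y-q|}(|A_y|)\ =\ |N(C)_q|.\tag{5}$$
A compression that changes the set lowers the sum of the positions of its points. So finitely many compressions lead to a set that is fixed by all of them.

Such a set is stable. Indeed, let $y$ belong to it, and let $x\trianglelefteq y$ with $x\neq y$. Shorten by one the last row of $y$ that is longer than the corresponding row of $x$. The result $y'$ is an allowed partition, because a newly repeated part is also repeated in $x$. We have $x\trianglelefteq y'<y$, and $y'$ differs from $y$ in at most two coordinates. So $y'$ belongs to the set, and we repeat until we reach $x$.

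By (5) and Lemma 1, initial segments have smallest possible neighbourhoods in both $\mathbb Z^d$ and $Y$. Let $f_Y$ be the analogue of $f$ for $Y$. Both $f$ and $f_Y$ are strictly increasing, since $c_0,\dots,c_m\ge1$ when $m>d$. Moreover,
$$f(\nu(\varepsilon;b))=\nu(\varepsilon;b+e_d),\tag{6}$$
$$f(f(n))-f(n)=f_Y(f(n)-n),\tag{7}$$
$$\nu(\varepsilon;\dots,b_{d-1},b_d)-k=\nu(\varepsilon;\dots,b_{d-1}+k,b_d-k)\qquad(0\le k\le b_d).\tag{8}$$
Here (6) follows from (4), and (8) from the definition of the order.

For (7), let $I$ be the initial segment of $\mathbb Z^d$ of size $n$. By (4), $N(I)\setminus Y=\{y\cdot(2d):y\in I\}$, so $|N(I)\cap Y|=f(n)-n$. Likewise $|N^2(I)\cap Y|=f(f(n))-f(n)$. Finally, (4) gives $N^2(I)\cap Y=N_{2d-1}(N(I)\cap Y)$.

## 3. The neighbourhood of a minimal set is minimal

Lemma 1 proves this for stable sets. To undo the compressions we use a local property, which is a combinatorial version of having linear syzygies.

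Call two points of $A$ *$x$-adjacent* if both lie in $B(p,1)$ for some $p\in B(x,1)$. Call $A$ *linked* if, for every $x$, any two points of $A\cap B(x,2)$ are joined by a chain of $x$-adjacent points of $A$.

**Lemma 2.** Stable subsets of $\mathbb Z^d$ are linked, and so are minimal subsets of $\mathbb Z^2$.

*Proof.* Let $D$ be stable and $a\in D\cap B(x,2)$. Choose $p\in B(a,1)\cap B(x,1)$. By (4) and (a), $p^-$ lies in $D$ and is $x$-adjacent to $a$. By (b), all the points $p^-$ obtained in this way lie in $B(x^-,1)$. So they are pairwise $x$-adjacent.

Now let $A\subset\mathbb Z^2$ be minimal. The set $\{e_1,e_2\}$ is linked, since every point within distance $2$ of both its points is within distance $1$ of $0$ or of $e_1+e_2$. By (P2) we may assume that $A$ is closed and connected.

Take $x=0$. If $0\in A$, every point of $A\cap B(0,2)$ is $0$-adjacent to $0$. Otherwise we may assume that $\Gamma(0,e_2)$ misses $A$. Then $A\cap B(0,2)\subset L_-\cup L_0\cup L_+$, where
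$$L_\pm=\{(\pm1,0),(\pm2,0)\},\qquad L_0=\{(-1,-1),(0,-1),(1,-1),(0,-2)\}.$$
Each of the sets $L_0$ and $L_\pm\cup\{(\pm1,-1)\}$ lies in a unit ball centred in $B(0,1)$. Put $u=(-1,-1)$ and $L'=(L_0\cup L_+)\setminus\{u\}$. By symmetry it suffices to show that $u\in A$ whenever $A$ meets both $L_-$ and $L'$.

If $u\notin A$, some cone at $u$ misses $A$. Since $\Gamma(u,e_2)\supset L_-$ and $\Gamma(u,e_1)\supset L'$, this cone points left or down. So the ray going left or down from $u$ misses $A$, as does the ray going up from $0$. These two rays separate $L_-$ from $L'$, which contradicts connectedness. ∎

**Lemma 3.** Let $d\ge3$, let $A\subset\mathbb Z^d$ be minimal, and let $C$ be a compression of $A$. If $C$ is linked, then $A$ is linked and $|N^2(A)|=|N^2(C)|$.

*Proof.* Put $a_y=|A_y|$ and $n_q=|N(A)_q|$. Since $A$ is minimal, equality holds in (5) for every $q$. Call $y$ *dominant at $q$* if $|y-q|\le1$ and $\varphi^{1-|y-q|}(a_y)=n_q$. Every $q$ has a dominant $y$, and for such $y$ we have $N(A)_q=N^{1-|y-q|}(A_y)$.

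Fix $z\in\mathbb Z^{d-2}$. We define a digraph on the set of $y$ with $|y-z|\le2$ and $a_y>0$, which we may assume is nonempty. Put
$$S_y=N^{2-|y-z|}(A_y),\qquad s_y=\varphi^{2-|y-z|}(a_y).$$
Then $N^2(A)_z=\bigcup_y S_y$ and $|N^2(C)_z|=\max_y s_y$. Draw an arrow $y\to y'$ if $y'$ is dominant at some $q$ satisfying
$$|y-q|\le1,\qquad|q-z|\le1,\qquad|y-q|+|q-z|=|y-z|.\tag{9}$$
For such an arrow,
$$S_y\subset N^{1-|q-z|}(N(A)_q)\subset S_{y'},\qquad s_y\le\varphi^{1-|q-z|}(n_q)\le s_{y'}.\tag{10}$$

Let $\mathcal T$ be a strongly connected component with no arrow leaving it. By (10), $S_y=S$ and $s_y=s$ are constant on $\mathcal T$. If $y\in\mathcal T$ and $|y-z|\le1$, taking $q=y$ in (10) gives $n_y=\varphi(a_y)$. Hence $A_y$ is minimal in the plane. With (P3), this shows that $|S|=s$; the case $|y-z|=2$ is trivial.

*Claim: every $y$ with $s_y\ge s$ lies in $\mathcal T$.*

Let $h$ be the $s$th point of $\mathbb Z^2$ and let $x=(h,z)$. The fibre of $C$ over $y$ meets $B(x,2)$ exactly when $s_y\ge s$. Since $C$ is linked, it suffices to show that $y'\in\mathcal T$ whenever a point of $C$ over $y'$ is $x$-adjacent to a point of $C$ over some $y\in\mathcal T$.

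Let both points lie within distance $1$ of $(h'',q)\in B(x,1)$. Then $h\in N^{2-|y-q|-|q-z|}(C_y)$, and similarly for $y'$. So
$$\varphi^{2-|y-q|-|q-z|}(a_y)\ge s,\qquad\varphi^{2-|y'-q|-|q-z|}(a_{y'})\ge s.$$
We have $s=\varphi^{2-|y-z|}(a_y)$, and $\varphi(a)>a$ for $a>0$. So the first inequality forces (9). Every point dominant at $q$ therefore lies in $\mathcal T$, and (10) gives $\varphi^{1-|q-z|}(n_q)=s$. As $\varphi$ is strictly increasing, the second inequality now says that $y'$ is dominant at $q$. This proves the claim.

By the claim, $\mathcal T$ is the only strongly connected component with no arrow leaving it. Fix $y^*\in\mathcal T$. Every vertex has a directed path to $y^*$. By (10), $N^2(A)_z=S$ and $\max_y s_y=s$. Thus $|N^2(A)_z|=|N^2(C)_z|$, and we sum over $z$.

It remains to show that $A$ is linked. Let $x=(h,z)$ with $h$ now arbitrary. Let $(h',y)\in A\cap B(x,2)$, and let $y\to y'$ be an arrow given by $q$. By (9) there is $h''$ with $|h'-h''|\le1-|y-q|$ and $|h''-h|\le1-|q-z|$. The point $(h'',q)$ lies in $N(A)\cap B(x,1)$. By dominance, it is within distance $1$ of a point of $A$ over $y'$, and that point is $x$-adjacent to $(h',y)$.

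Following arrows, we join every point of $A\cap B(x,2)$ to one over $y^*$. The points of $A\cap B(x,2)$ over $y^*$ are joined to each other:

- If $|y^*-z|=2$, there is at most one of them.
- If $|y^*-z|=1$, they are all within distance $1$ of $(h,y^*)\in B(x,1)$.
- If $y^*=z$, then $A_z$ is minimal and Lemma 2 applies. ∎

**Proposition 4.** If $A\subset\mathbb Z^d$ is minimal, then so is $N(A)$.

*Proof.* For $d=2$ this is (P3). Otherwise, compress $A$ repeatedly to a stable set $D$. All sets in the sequence are minimal. By Lemmas 1 and 2, $D$ is linked and $|N^2(D)|=f(f(|A|))$. Applying Lemma 3 backwards along the sequence gives $|N^2(A)|=f(f(|A|))=f(|N(A)|)$. ∎

**Lemma 5.** A nonempty finite set $A$ is closed if and only if $\operatorname{int}^tN^t(A)=A$ for all $t\ge0$. Every minimal set is closed.

*Proof.* The identity says that every $x\notin A$ lies in a ball of radius $t$ that misses $A$. A cone at $x$ that misses $A$ provides such balls.

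Conversely, suppose $x\in B(y_t,t)$ and $B(y_t,t)\cap A=\emptyset$ for every $t$. Then $|y_t-x|>t-\operatorname{dist}(x,A)$. So for some $e=\pm e_i$, the numbers $k_t=\langle y_t-x,e\rangle$ are unbounded above. When $k_t\ge0$ we have $B(x+k_te,k_t)\subset B(y_t,t)$. Hence $\Gamma(x,e)$ misses $A$.

Now let $A$ be minimal and put $A'=\operatorname{int}^tN^t(A)\supset A$. By Proposition 4,
$$f^t(|A'|)\le|N^t(A')|\le|N^t(A)|=f^t(|A|).$$
As $f$ is strictly increasing, $A'=A$. ∎

## 4. Interiors of minimal sets

The next inequality compares the outer and inner boundaries of any closed set.

**Proposition 6.** If $A\subset\mathbb Z^d$ is finite and closed, then $|\partial A|\ge f_Y(|A|-|\operatorname{int}A|)$.

*Proof.* Let $\mathbb F=\mathbb R((\tau))$ be the field of formal Laurent series, and let $\mathcal R=\mathbb F[X_1^{\pm1},\dots,X_d^{\pm1}]$. For $S\subset\mathbb Z^d$, let $\langle S\rangle\subset\mathcal R$ be the span of the monomials $X^s$ with $s\in S$. Put
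$$\omega=\sum_{j<d}(X_j+X_j^{-1}),\qquad\ell=X_d+X_d^{-1}+\tau\omega.$$

*Step 1: if $g\in\mathcal R$ and $\ell g\in\langle A\rangle$, then $g\in\langle\operatorname{int}A\rangle$.*

Suppose that some $x$ in the support of $g$ is not in $\operatorname{int}A$. Choose $x'\in B(x,1)\setminus A$ and a cone $\Gamma(x',e)$ missing $A$, with $e=\pm e_i$. This cone is $\{\gamma\ge0\}$, where
$$\gamma(y)=\langle y-x',e\rangle-\sum_{k\ne i}|y_k-x'_k|.$$
The function $\gamma$ is $1$-Lipschitz, so $\gamma(x)\ge-1$. Among the points of the support of $g$ with $\gamma\ge-1$, choose $y$ with $\langle y,e\rangle$ largest.

Then $\gamma(y+e)\ge0$, so $y+e\notin A$. Every neighbour $y'\ne y$ of $y+e$ has $\gamma(y')\ge-1$ and $\langle y',e\rangle>\langle y,e\rangle$, so it is outside the support of $g$. Hence $X^{y+e}$ has a nonzero coefficient in $\ell g$, a contradiction.

*Step 2: restrict to $\ell=0$.*

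Let $\Lambda=\mathbb C[X_1^{\pm1},\dots,X_{d-1}^{\pm1}]$ and
$$\xi=-\tau\omega/2+\mathrm i\sqrt{1-\tau^2\omega^2/4}\ \in\Lambda[[\tau]].$$
Then $\xi$ is a unit with constant term $\mathrm i$, and $\xi+\xi^{-1}=-\tau\omega$. Substituting $X_d=\xi$ gives an $\mathbb F$-algebra map $\psi:\mathcal R\to\Lambda((\tau))$ with $\psi(\ell)=0$.

Its kernel is exactly $\ell\mathcal R$. Indeed, modulo $\ell$ every element has the form $p+qX_d$ with $p,q$ free of $X_d$. If $p+q\xi=0$, taking imaginary parts of coefficients gives $q=0$, and then $p=0$.

Put $U=\psi\langle A\rangle$ and $U'=\psi\langle N(A)\rangle$. By Step 1 and the inclusion $\ell\langle A\rangle\subset\langle N(A)\rangle$,
$$\dim_{\mathbb F}U\ge|A|-|\operatorname{int}A|,\qquad\dim_{\mathbb F}U'\le|\partial A|.$$
Also, $U'$ contains $U$, $\xi U$ and $X_j^{\pm1}U$ for $j<d$.

*Step 3: set $\tau=0$.*

Let $\overline U\subset\Lambda$ be the real vector space of constant terms of elements of $U\cap\Lambda[[\tau]]$. We claim that $\dim_{\mathbb R}\overline U=\dim_{\mathbb F}U$.

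Lifts of $\mathbb R$-independent elements are $\mathbb F$-independent: scale a relation by a power of $\tau$ and set $\tau=0$. Lifts of a basis also span $U$. Given an element of $U\cap\Lambda[[\tau]]$, subtract a real combination of the lifts to remove its constant term, divide by $\tau$, and repeat. This writes the element as a combination of the lifts with coefficients in $\mathbb R[[\tau]]$.

The same holds for $U'$. Moreover, $\overline{U'}$ contains $\overline U$, $\mathrm i\overline U$ and $X_j^{\pm1}\overline U$ for $j<d$.

*Step 4: take leading terms.*

Order the monomials of $\Lambda$ lexicographically. For $y\in\mathbb Z^{d-1}$, let $U_y\subset\mathbb C$ be the real space of coefficients of $X^y$ in those elements of $\overline U$ that contain no larger monomial. Then $\sum_y\dim_{\mathbb R}U_y=\dim_{\mathbb R}\overline U$. Define $U'_y$ from $\overline{U'}$ in the same way.

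We have $U'_y\supset U_{y'}$ whenever $|y-y'|\le1$. Also $U'_y\supset U_y+\mathrm iU_y$, which is all of $\mathbb C$ if $U_y\ne0$. Therefore the subsets
$$S=\{(y,j):0\le j<\dim_{\mathbb R}U_y\},\qquad S'=\{(y,j):0\le j<\dim_{\mathbb R}U'_y\}$$
of $Y$ satisfy $N_{2d-1}(S)\subset S'$. Hence $|\partial A|\ge|S'|\ge f_Y(|S|)\ge f_Y(|A|-|\operatorname{int}A|)$. ∎

**Proof of Theorem 2.** By Proposition 4 and Lemma 5, $N$ sends minimal sets of size $n$ to minimal sets of size $f(n)$, and $\operatorname{int}$ is a left inverse.

Let $A$ be minimal of size $f(n)$. It is closed, so Proposition 6 and (7) give
$$f_Y(f(n)-|\operatorname{int}A|)\le|\partial A|=f_Y(f(n)-n).$$
Thus $|\operatorname{int}A|\ge n$. On the other hand, $N(\operatorname{int}A)\subset A$, so $f(|\operatorname{int}A|)\le f(n)$. It follows that $|\operatorname{int}A|=n$ and $N(\operatorname{int}A)=A$. In particular, $\operatorname{int}A$ is minimal.

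The statement about balls follows from $V(R)=f^R(1)$. ∎

## 5. The characterization

**Lemma 7.** Let $H(t)$ be integers with $H(t+1)\ge f(H(t))$ and $1\le H(t)\le V(t+t_0)$ for all large $t$, where $t_0$ is fixed. Then there are unique $\varepsilon$, $b_1,\dots,b_{d-1}\ge0$ and $E\in\mathbb Z$ with $H(t)=\nu(\varepsilon;b_1,\dots,b_{d-1},E+t)$ for all large $t$.

*Proof.* Let $x_t$ be the $H(t)$th point. By (6), $x_{t+1}\ge x_t\cdot(2d)$. So $|x_t|-t$ is nondecreasing. It is bounded, hence eventually constant. From then on, the first $2d-1$ entries of the code of $x_t$ are lexicographically nonincreasing in $t$, so they too are eventually constant. Uniqueness holds because $\nu$ is injective. ∎

Taking $H(t)=|N^t(A)|$ proves (1). With (6), it also shows that $N^t(A)$ is minimal for all large $t$, for every nonempty finite set $A$.

**Proof of Theorem 1.**

*(i)⇒(iv).* Let $A$ be minimal of size $\nu(\varepsilon;b)$. It is closed by Lemma 5. By Proposition 4, (6) and (3),
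$$|N^t(A)|=\nu(\varepsilon;b+te_d)=P_A(t)\quad\text{for all }t\ge0.\tag{11}$$
So $E(A)=b_d\ge0$.

*(iv)⇒(i).* For large $t$, the set $N^t(A)$ is minimal. Its size is $f^t(n)$, where $n=\nu(\varepsilon;b_1,\dots,b_{d-1},E(A))$; this uses $E(A)\ge0$. By Theorem 2 applied $t$ times, $\operatorname{int}^tN^t(A)$ is minimal. By Lemma 5, this set is $A$.

*Comparison of $A$ and $\widehat A$.* Let $\sigma\in\{\pm1\}^d$. If $\langle\sigma,x\rangle>\max_{a\in A}\langle\sigma,a\rangle$, then $W(x,\sigma_1e_1,\sigma_2e_2)$ misses $A$. So $\widehat A$ is finite. It is closed, because a wedge $W(x,e,e')$ contains $\Gamma(y,e)$ for each of its points $y$.

Apply (2) to $A$ and $\widehat A$ with the same cube $\Omega$. We claim that $\operatorname{dist}(p,A)=\operatorname{dist}(p,\widehat A)$ whenever $k(p)\ge2$. By symmetry let $p_1=p_2=L$. For $x\in\widehat A$, the wedge $W(x,e_1,e_2)$ contains some $a\in A$. Then
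$$|p-a|=2L-a_1-a_2+\sum_{k>2}|p_k-a_k|\le2L-x_1-x_2+\sum_{k>2}\big(|p_k-a_k|-|a_k-x_k|\big)\le|p-x|.$$
This proves the claim.

The terms of (2) with $k(p)\le1$ contribute constants to $P_{\widehat A}-P_A$. So $P_{\widehat A}-P_A$ is a constant $\delta\ge0$, and (8) gives
$$E(A)=E(\widehat A)-\delta.$$

*(i)⇒(ii) and (iii).* We have $E(\widehat A)=E(A)+\delta\ge\delta\ge0$, so $\widehat A$ is minimal by (iv)⇒(i). Now use (11) for both sets. At $t=0$ it gives $M=\delta\le E(\widehat A)$. At $t=1$ it then gives $|\partial A|=|\partial\widehat A|$. We already know that $A$ is closed.

*(ii)⇒(i) and (iii)⇒(iv).* Assume $M\le E(\widehat A)$. Then $\widehat A$ is minimal. By (11), (8) and (6),
$$f^t(|A|)=f^t(|\widehat A|-M)=|N^t(\widehat A)|-M\qquad(t\ge0).$$
If (ii) holds, then $|N(A)|=|N(\widehat A)|-M=f(|A|)$, so $A$ is minimal. In any case, $|N^t(A)|\ge f^t(|A|)$ gives $\delta\le M$. Hence $E(A)\ge0$, and (iii) implies (iv). ∎

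**Relation to the planar excess.** Let $n=\nu(\varepsilon;b)$. The values $c_j$ in Lemma 1 show that $f(n)-f(n-1)=1$ exactly when $b_d\ge1$. So by (8), for a minimal set $A$, the number $|A|-E(A)$ is the smallest size of a minimal set with boundary of size $|\partial A|$. This is the definition of excess in [GLMS]. For a planar box that is not minimal, both excesses are negative. Thus for $d=2$, conditions (ii) and (iii) are exactly those of [GLMS].

## 6. Distance from a ball

### Flows

A *flow* in $\mathbb Z^d$ is a family $A_t=\bigcup_iB(a_i,t-w_i)$, $t\in\mathbb Z$. It is given by a nonempty finite list of centres $a_i\in\mathbb Z^d$ and delays $w_i\in\mathbb Z$. Balls of negative radius are empty. Put
$$H(t)=|A_t|,\qquad h(\sigma)=\max_i\big(\langle\sigma,a_i\rangle-w_i\big)\quad(\sigma\in\{\pm1\}^d),$$
and let $r$ be the average of $h$. By Lemma 7, for large $u$ the $H(u)$th point $x_u$ has norm $u+\rho$, with $\rho$ constant.

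Formula (2) holds for $H(t)$ with $\min_i(|p-a_i|+w_i)$ in place of $\operatorname{dist}(p,A)$. At the corner $p=L\sigma$ this quantity is $dL-h(\sigma)$. So the leading coefficient of the polynomial is the same for all flows, and the next coefficient is a strictly increasing function of $r$ alone. Comparing with the flows $B(0,t+\rho-1)$ and $B(0,t+\rho)$ gives
$$\rho-1\le r\le\rho.\tag{12}$$

Define $H^*(t)=\max\{m\ge0:f^{u-t}(m)\le H(u)\}$, which does not depend on $u$ once $u$ is large. We have $H(t)\le H^*(t)$, with equality for large $t$, and $f(H^*(t))\le H^*(t+1)$. By (6), $H^*(t)$ counts the points $y$ with $y\cdot(2d)^{u-t}\le x_u$. So (12) gives
$$V(t+r-1)\le H^*(t)\le V(t+r+1).\tag{13}$$

Suppose $H':\mathbb Z\to\mathbb Z_{\ge0}$ satisfies $H'(t+1)\ge f(H'(t))$ for all $t$, and $H'-H$ is eventually a nonnegative constant. Then
$$H'(t)\le H^*(t)+t+r+2\qquad\text{whenever }t+r\ge0.\tag{14}$$
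To see this, let $x'_u$ be the $H'(u)$th point, with $u$ large. By Lemma 7 and (8), $x_u$ and $x'_u$ have the same norm and the same $\varepsilon,b_1,\dots,b_{d-2}$. Now $H'(t)-H^*(t)$ is at most the number of $y$ with $x_u<y\cdot(2d)^{u-t}\le x'_u$. These $y$ have norm $t+\rho$ and prescribed $\varepsilon,b_1,\dots,b_{d-2}$. So there are at most $t+\rho+1$ of them, which proves (14).

We measure how far a flow is from a ball by
$$\kappa=\big|h(+,+,\mathbf 1)+h(-,-,\mathbf 1)-h(+,-,\mathbf 1)-h(-,+,\mathbf 1)\big|,$$
where $\mathbf 1$ stands for $d-2$ plus signs. The next lemma shows that the resulting loss is squared with each added dimension.

**Lemma 8.** For $d\ge2$ and $0<\eta\le1$ there is $c>0$ with the following property. For every sufficiently large $K$ there is an integer $T=T(d,\eta,K)\ge cK^{2^{d-1}}$ such that every flow with $\max|h|\le K$ and $\kappa\ge\eta K$ satisfies
$$H^*(t)-H(t)\ge T\qquad\text{for }T\le t\le2T.$$

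*Proof.* Let $d=2$ and $t\ge K+2$. On $A_t$, the sum and the difference of the two coordinates lie in intervals containing $2(t+r)+1\pm\kappa/2$ integers. The sum and the difference have equal parity, so
$$H(t)\le2(t+r)^2+2(t+r)+1-\kappa^2/8.$$
Since $V_2(m)=2m^2+2m+1$ for integers $m\ge0$, (13) gives $H^*(t)-H(t)\ge\kappa^2/8-8(t+K)$. We may therefore take $T=\lfloor\eta^2K^2/200\rfloor$.

Now let $d\ge3$. Put $T'=T(d-1,\eta/4,2K)$ and $T=\lfloor T'^2/4\rfloor$.

The slices of the sets $A_t$ with last coordinate $j$ form a flow in $\mathbb Z^{d-1}$, with delays $w_i+|(a_i)_d-j|$. Denote its data by $H_j,H_j^*,h_j,r_j$. From the delays we see that $h_j+j$ is nondecreasing in $j$, that $h_j+j\le h(\cdot,+)$, and that $h_j-j\le h(\cdot,-)$. Let $r_\pm$ be the average of $h(\cdot,\pm)$, and put $j_1=(r_+-r_-)/2\in[-K,K]$. Then
$$r_j\le\min(r_+-j,\ r_-+j)=r-|j-j_1|.\tag{15}$$
Fix $t\in[T,2T]$ and put $j_0=\lfloor t/2\rfloor$.

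*Case 1: $h_{j_0}(\sigma)+j_0<h(\sigma,+)-\eta K/8$ for some $\sigma$.*

By monotonicity, the bound (15) improves by $2^{-d-2}\eta K$ for every $j\in[K,j_0]$. For large $K$ there are at least $t/3$ such $j$, and each has $t+r-|j-j_1|\ge t/3$. Also $\sum_jV_{d-1}(t+r+1-|j-j_1|)\le V_d(t+r+2)$. So (13), applied to the slices, gives
$$H(t)\le\sum_jV_{d-1}(t+r_j+1)\le V_d(t+r+2)-c_1Kt^{d-1},$$
with $c_1=c_1(d,\eta)>0$. On the other hand, (13) gives $H^*(t)\ge V_d(t+r+2)-O_d(t^{d-1})$. For large $K$ we get $H^*(t)-H(t)\ge t^{d-1}\ge T$.

*Case 2: otherwise.*

For every $j\ge j_0$, the function $h_j+j$ is within $\eta K/8$ of $h(\cdot,+)$. So the $j$th slice flow, with its delays reduced by $j$, has $\max|h|\le2K$ and $\kappa\ge\eta K/2$. All $j$ with $T'\le t-j\le2T'$ are at least $j_0$, and by induction they satisfy $H_j^*(t)-H_j(t)\ge T'$. Hence $H'=\sum_jH_j^*$, which is finite by (13) and (15), satisfies
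$$H'(t)\ge H(t)+T'^2.$$

We check the two hypotheses of (14).

First, for every $s$ we have $H_j^*(s+1)\ge f_{d-1}(H_j^*(s))$, where $f_{d-1}$ is $f$ in dimension $d-1$. We also have $H_j^*(s+1)\ge H_{j\pm1}^*(s)$, because $H_j(u+1)\ge H_{j\pm1}(u)$ for all $u$. Let $A'_s$ be the set whose $j$th slice is the initial segment of size $H_j^*(s)$. Then $N(A'_s)\subset A'_{s+1}$, so $H'(s+1)\ge f(H'(s))$.

Second, each function $H_j^*-H_j$ has finite support. For all large $j$ and all $s$ we have $H_{j+1}(s)=H_j(s-1)$ and $H_{-j-1}(s)=H_{-j}(s-1)$. So $H'-H=\sum_j(H_j^*-H_j)$ is eventually constant.

Now (14) gives $H^*(t)-H(t)\ge T'^2-(2T+K+2)\ge T$ for large $K$. ∎

### Proof of Theorem 3

*Upper bound.* Let $A$ be minimal with $n\ge2$, so that $R\ge1$. Put $h(\sigma)=\max_{a\in A}\langle\sigma,a\rangle$. By (11) and (12), the average of $h$ is within $1$ of $R$.

Let $\kappa_0$ be the largest absolute value of the alternating sum of $h$ over a two-dimensional face of $\{\pm1\}^d$. Expand $h$ as a multilinear polynomial in $\sigma$. Each coefficient of degree at least $2$ has absolute value at most $\kappa_0/4$, since it is a quarter of an average of signed alternating sums. Rounding the linear coefficients, we find $x\in\mathbb Z^d$ with
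$$|h(\sigma)-R-\langle\sigma,x\rangle|\le K:=2^d\kappa_0+d+1\qquad\text{for all }\sigma.$$
In particular, $A\subset B(x,R+K)$. We must show that $K=O(R^{2^{1-d}})$, so we may assume that $K$ is large.

Translate $x$ to $0$, and permute and reflect coordinates so that $\kappa=\kappa_0$. The flow with centres $A$ and all delays equal to $R$ satisfies the hypotheses of Lemma 8 with $\eta=2^{-d-1}$. By Proposition 4, this flow has $H^*(t)=H(t)$ for all $t\ge R$. Therefore $R>2T\ge cK^{2^{d-1}}$, as required.

Finally, $n>V(R-1)$, so
$$|A\triangle B(x,R)|\le2\big(V(R+K)-V(R-1)\big)=O\big(R^{d-1+2^{1-d}}\big).$$
As $n\asymp R^d$, this is the stated bound.

*Sharpness.* Let $F=\{0,k(e_1+e_2)\}$ with $k$ large. The flow with centres $F$ and zero delays has $r=k/2$, so $k/2\le\rho\le k/2+1$.

Take the parameters of $F$ in (1), and put $s_j=b_j+\dots+b_{d-1}+E(F)$. Thus $s_1=\rho-|\varepsilon|=O(k)$ and $s_d=E(F)$. The polynomial $P_F(t)$ equals the right side of (3) with each $s_j$ replaced by $t+s_j$.

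For $1\le j\le d-1$, compare the coefficients of $t^{d-j-1}$. By (2) with $L=k$, this coefficient of $P_F$ is $O(k^{j+1})$. The same is true of $Q_\varepsilon(t+s_1)$. Hence
$$s_j-s_{j+1}=O\Big(k^{j+1}+\sum_{1\le i<j}(1+|s_i|+|s_{i+1}|)^{j+1-i}\Big).$$
Since $2^i(j+1-i)\le2^j$ for $0\le i\le j$, induction gives $s_{j+1}=O(k^{2^j})$. In particular, $E(F)=O(k^{2^{d-1}})$.

Take $t=C_1k^{2^{d-1}}$, with an integer $C_1=C_1(d)$ so large that $t\ge\max(2k,-E(F))$. For large $u$, put $A=\operatorname{int}^{u-t}N^u(F)$. By Theorem 2, $A$ is minimal of size $\nu(\varepsilon;b_1,\dots,b_{d-1},E(F)+t)$. So $R=t+\rho\le t+k/2+1$.

The set $A$ contains $N^t(F)$, on which the coordinate sum ranges over $[-t,t+2k]$. Each of the $k$ lowest and $k$ highest values is taken at least $c_2t^{d-1}$ times, with $c_2=c_2(d)>0$. On any ball of radius $R$, the coordinate sum ranges over an interval of length at most $2t+k+2$. Such a ball therefore misses at least $k/2-1$ of these extreme values. Hence, for every $x$,
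$$|A\setminus B(x,R)|\ge c_2(k/2-1)\,t^{d-1}\ge c\,n^{(d-1+2^{1-d})/d}.\qquad∎$$
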